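\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\BR}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\pp}{\mathsf p}
\newcommand{\sJ}{\mathsf J}
\newcommand{\CalL}{\mathcal L}
\newcommand{\CalT}{\mathcal T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\arm}{\operatorname{arm}}
\newcommand{\leg}{\operatorname{leg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{All limit shapes of the elliptic Vershik--Kerov model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $U(1)$ $\mathcal N=2^*$ measure on Young diagrams depends on a fugacity, a mass and a Jack parameter. Grekov and Nekrasov found its limit shape in one regime. We solve the problem on the whole domain of positivity, with the three parameters varying arbitrarily. A single number decides whether a limit shape forms, and gives the exact order of the deviation from the mean shape. The limit shapes are parametrized by three faces of a prism, and the elliptic law is one of its edges. For diagrams of fixed size $n$ we find the exact range of validity of these shapes. It depends on the divisors of $n$.
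\end{abstract}

\maketitle

\section{Introduction}

Vershik and Kerov \cite{VK}, and Logan and Shepp \cite{LS}, proved that a Plancherel random Young diagram with $n$ boxes, shrunk by $\sqrt n$, is close to a fixed curve, the arcsine law. Grekov and Nekrasov \cite{GN} found an elliptic deformation of this curve. Their measure belongs to the family
\begin{equation}\label{eq:measure}
\mu[\lambda]=q^{|\lambda|}\,w(\lambda)\prod_{j\ge1}(1-q^j)^{\kappa},\qquad
w(\lambda)=\prod_{\square\in\lambda}\Big(1+\frac{(\kappa-1)ab}{(h_\square+a)(h_\square+b)}\Big),
\end{equation}
where $h_\square=a\arm(\square)+b\leg(\square)$, $a,b>0$ and $0<q<1$. For the normalization see \cite{CO}. In gauge theory notation $a=\varepsilon_1$, $b=-\varepsilon_2$ and $\kappa=(1+m/\varepsilon_1)(1+m/\varepsilon_2)$. All weights are positive exactly when $\kappa>0$, which we assume.

The main result of \cite{GN} concerns $a=b=\hbar\to0$, with $q$ and $m\in\ii\BR$ fixed. The last section of that paper raises other cases: the Hardy--Ramanujan limit $q\to1$ at nonzero mass, the Jack deformation $a\ne b$, and the limit $b\to0$ at fixed $a$. Here we treat an arbitrary sequence of parameters. The relevant quantity is
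\[
\rho=\frac{\kappa q}{1-q}.
\]
\begin{itemize}
\item A limit shape forms if and only if $\rho\to\infty$, and we find all the shapes that occur (Theorem \ref{thm:shapes}). They are the elliptic curves of \cite{GN}, staircases given by the spectrum of an explicit matrix, and curves whose Laplace transform is an explicit infinite product. The fluctuations of the moments are always Gaussian (Theorem \ref{thm:clt}).
\item For all parameter values, the mean square Kolmogorov distance from the normalized diagram to its mean lies between $1/\rho$ and $20/\rho$ (Theorem \ref{thm:conc}). In the setting of \cite{GN}, the distance to the elliptic curve is of exact order $\hbar$ (Theorem \ref{thm:rate}).
\item The same shapes govern diagrams of fixed size $n\to\infty$ if and only if
\begin{equation}\label{eq:arith}
\kappa n\to\infty\quad\text{and}\quad \sigma_{-1}(n)\,(\kappa n)^{3/4}e^{-\pi\sqrt{2\kappa n/3}}\to0,
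\end{equation}
where $\sigma_{-1}(n)=\sum_{d\mid n}1/d$ (Theorem \ref{thm:fixed}).
\end{itemize}

Several cases were known. Nekrasov and Okounkov \cite{NO} treated the elliptic regime variationally. The sequel \cite{GN2} of \cite{GN} considers $a,b\to0$ at fixed $q$ and $m$, and takes the factorization of expectations as given. The case $\kappa=1$ is the uniform measure \cite{V}. For $a=b$, fixed $\kappa\ge1$ and $q\to1$, Borodin \cite{B} computed the local statistics, which predict the shape. Staircases for the Jack--Plancherel measure were studied in \cite{DS,CDM}. A different description of the limit $b\to0$, by a quantum spectral curve, is given in \cite{GN3}.

Closest to our method is the work of Moll \cite{M}. He obtained limit shapes, including staircases, and Gaussian fluctuations for Jack measures with a fixed exponentially decaying specialization, by expanding the Nazarov--Sklyanin operators \cite{NS} over lattice paths. We combine such an expansion with the trace formula of Carlsson and Okounkov \cite{CO}. What is new is an estimate that stays uniform as $q\to1$ and $\kappa\to0$, and a correlation inequality valid for all $\kappa>0$.

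Section {\bf 2} introduces the prism of parameters and proves the concentration bound. Section {\bf 3} estimates the cumulants, and section {\bf 4} computes the limit shapes. Section {\bf 5} treats special cases, fluctuations and diagrams of fixed size. Section {\bf 6} lists what remains open. One lemma is proved in the Appendix.

\section{Profiles, the prism, concentration}

We write $\la\,\cdot\,\ra$ for the expectation under \eqref{eq:measure}. Unless we say otherwise, the constants $C,c>0$ and those in $O(\cdot)$ and $\asymp$ do not depend on $a,b,\kappa,q$. Put $\beta=1-q$ and
\[
\Lambda(q)=\log\sum_\lambda q^{|\lambda|}w(\lambda)=\kappa\sum_{j\ge1}\sigma_{-1}(j)q^j,\qquad \varsigma^2=\operatorname{Var}|\lambda|.
\]
Since $\sigma_{-1}\ge1$ and $\sum_{j\le J}\sigma_{-1}(j)\le\pi^2J/6$, summation by parts gives
\begin{equation}\label{eq:sizes}
\rho\le\Lambda(q)\le2\rho,\qquad \rho\le\beta\la|\lambda|\ra\le4\rho,\qquad \rho\le\beta^2\varsigma^2\le10\rho .
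\end{equation}

Define a length $\ell$ and coordinates $A,B,K$ by
\[
\ell=\frac{\sqrt{(a+b)^2+\kappa qab}}{\beta},\quad A=\frac a{\beta\ell},\quad B=\frac b{\beta\ell},\quad K=\kappa qAB=1-(A+B)^2 .
\]
The measure is unchanged by a common rescaling of $a$ and $b$. Up to this rescaling, the parameters correspond bijectively to the interior points $\pp=(q,A,B)$ of the \emph{prism}
\[
\Pi=\{0\le q\le1,\ A\ge0,\ B\ge0,\ A+B\le1\}.
\]
We have $\rho=K/(\beta AB)$. Hence the limit points of sequences with $\rho\to\infty$ fill three closed faces,
\[
\Sigma=\{q=1\}\cup\{A=0\}\cup\{B=0\}.
\]

Let $D_\lambda$ be the union of the rectangles $[(j-1)a,ja]\times[(i-1)b,ib]$, $(i,j)\in\lambda$, in the quadrant with coordinates $(u,u')$. In the coordinates $x=u-u'$, $y=u+u'$ it is the region $|x|\le y\le f_\lambda(x)$ under the \emph{profile} $f_\lambda$. We normalize the profile as follows:
\[
\omega_\lambda(x)=\frac{\ell^{-1}f_\lambda(\ell x)-|x|}{2K},\qquad \omega_\pp=\la\omega_\lambda\ra .
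\]
These functions are nonnegative and $K^{-1}$-Lipschitz. They are \emph{unimodal}, by which we mean nondecreasing for $x\le0$ and nonincreasing for $x\ge0$. Since $K\ell^2=ab\rho/\beta$,
\[
\int\omega_\lambda=\frac\beta\rho\,|\lambda|,\qquad \|\omega_\lambda-\omega_\nu\|_1=\frac\beta\rho\,|\lambda\triangle\nu|,\qquad 1\le\int\omega_\pp\le4 .
\]
So the $L^1$ distance counts the boxes in which two diagrams differ, relative to the mean size. Unlike the uniform distance, it remains meaningful when the diagram degenerates into two thin arms. We also use the Kolmogorov norm $\|\varphi\|_*=\sup_x|\int_{-\infty}^x\varphi|$.

\begin{lemma}\label{lem:fkg}
For every $\kappa>0$, two bounded functions of $\lambda$ that increase under inclusion of diagrams have nonnegative covariance.
\end{lemma}

\begin{proof}
We use the FKG inequality \cite{FKG}. It says that increasing functions on a finite distributive lattice are nonnegatively correlated under a positive weight $W$, provided $W(x\vee y)W(x\wedge y)\ge W(x)W(y)$ whenever $x$ and $y$ cover $x\wedge y$. The lattices below are exhausted by finite sublattices. The factor $q^{|\lambda|}$ cancels from the condition. Write $w=\prod\Phi(h_\square)$.

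Let $\kappa\ge1$. We use Young's lattice, as Bj\"orner \cite{Bj} did for Plancherel weights. Let $(i,j)$ and $(i',j')$, $i<i'$, be two addable boxes. The only box whose hook is changed by both is $(i,j')$. The condition therefore reads $\Phi(h+a+b)\Phi(h)\ge\Phi(h+a)\Phi(h+b)$. It holds because $\Phi$ is a sum of log-convex functions, hence log-convex.

Let $\kappa<1$. We now order partitions by comparing the multiplicities of all their parts. A function that increases under inclusion also increases in this order. The function
\[
\psi(h)=-\log\Phi(h)=\sum_{k\ge1}\frac1k\Big(\frac{(1-\kappa)ab}{(h+a)(h+b)}\Big)^k
\]
is completely monotone on $[0,\infty)$ and vanishes at infinity. Put $\nabla\psi(h)=\psi(h+b)-\psi(h)$. We must show that $\sum_\square\psi(h_\square)$ has a nonpositive mixed second difference under the insertion of two rows of lengths $r<r'$.

Only the columns $j\le r$ contribute. In such a column list the arms as $\alpha_0\le\alpha_1\le\cdots$, so that the box with arm $\alpha_i$ has leg $i$. The two rows insert the entries $r-j$ and $r'-j$ into this list. Let $i_0$ be the number of old entries less than $r'-j$, and let $h=a(r'-j)+bi_0$. The boxes affected by both insertions are the new box of the longer row and the old boxes with $i\ge i_0$. The column thus contributes
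\[
\nabla\psi(h)+\sum_{i\ge i_0}\nabla^2\psi(a\alpha_i+bi)\ \le\ \nabla\psi(h)+\sum_{k\ge0}\nabla^2\psi(h+kb)=0,
\]
because $\nabla^2\psi$ is nonnegative and decreasing.
\end{proof}

By the lemma, the integrals of $\omega_\lambda$ over consecutive intervals are associated random variables. Newman and Wright \cite[Theorem 2]{NW} proved that the partial sums $S_1,\dots,S_N$ of centered, square integrable, associated variables satisfy $\mathbb E(\max_kS_k)^2\le\mathbb ES_N^2$. Apply this to the integrals of $\pm(\omega_\lambda-\omega_\pp)$ and refine the subdivision of $\BR$. With $S=\int(\omega_\lambda-\omega_\pp)$ we get
\[
\la S^2\ra\le\la\|\omega_\lambda-\omega_\pp\|_*^2\ra\le2\la S^2\ra .
\]
Since $\la S^2\ra=\beta^2\varsigma^2/\rho^2$, the bounds \eqref{eq:sizes} give our first result.

\begin{theorem}\label{thm:conc}
For all $a,b,\kappa>0$ and $0<q<1$,
\[
\frac1\rho\le\big\la\|\omega_\lambda-\omega_\pp\|_*^2\big\ra\le\frac{20}\rho .
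\]
\end{theorem}

\section{Cumulants of the deformed model}

Put
\[
I_k=\iint_{D_\lambda}(u-u')^k\,du\,du',\qquad M_k=\int x^k\omega_\lambda(x)\,dx=\frac{I_k}{K\ell^{k+2}} .
\]
The $Y$-observable is
\[
Y(x)=x\exp\Big(-\iint_{D_\lambda}\frac{du\,du'}{(x-u+u')^2}\Big).
\]
It is a rational function whose zeros and poles are the minima and maxima of $f_\lambda$. They interlace, so $1/Y$ is the Stieltjes transform of a probability measure, Kerov's transition measure. Its moments $T_k$ satisfy
\begin{equation}\label{eq:TM}
\sum_{k\ge0}\ell^{-k}T_k\,x^{-k}=\exp\Big(K\sum_{k\ge0}(k+1)M_k\,x^{-k-2}\Big).
\end{equation}
In particular $I_k$ is a universal polynomial of weight $k+2$ in the $T_j$, where $T_j$ has weight $j$.

\subsection{A Gaussian state}
On symmetric functions put $\sJ_{-n}=b\,p_n$ and $\sJ_n=an\,\partial/\partial p_n$ for $n\ge1$, so that $[\sJ_n,\sJ_{-n}]=abn$. We use two published results on the basis of Jack functions $P_\lambda$ with parameter $a/b$.

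\emph{Nazarov--Sklyanin} (\cite{NS}; for this form see \cite[Section 2]{MM}). Let $L$ be the matrix with entries $L_{jk}=\sJ_{j-k}$ for $j\ne k$ and $L_{jj}=(a-b)j$, where $j,k\ge0$. Then $(L^k)_{00}P_\lambda=T_k(\lambda)P_\lambda$.

\emph{Carlsson--Okounkov} \cite[Section 2.3]{CO}. Let $c_\pm$ be complex numbers with $c_++c_-=a-b$ and $c_+c_-=(\kappa-1)ab$. Then the operator
\[
W=\exp\Big(\frac{c_+}{ab}\sum_{n\ge1}\frac{\sJ_{-n}}n\Big)\exp\Big(\frac{c_-}{ab}\sum_{n\ge1}\frac{\sJ_n}n\Big)
\]
has diagonal entries $w(\lambda)$ in the Jack basis. This is their Pieri-type formula with $\theta=b/a$ and $m=-c_+/a$, after the substitution $p_n\mapsto(-1)^np_n$.

Let $\mathsf N$ be the degree operator and $\varrho=q^{\mathsf N/2}Wq^{\mathsf N/2}$. For an operator $O$ diagonal in the Jack basis, $\la O\ra=\operatorname{Tr}(\varrho O)/\operatorname{Tr}\varrho$. The same formula defines $\la O\ra$, as a formal series in $q^{1/2}$, when $O$ is any product of the $\sJ_n$. For $n\ge1$ we have
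\[
\sJ_n\varrho=\varrho\,(q^n\sJ_n+c_+q^{n/2}),\qquad \sJ_{-n}\varrho=\varrho\,(q^{-n}\sJ_{-n}-c_-q^{-n/2}).
\]
Cyclicity of the trace then gives
$\la\sJ_nO\ra=\la\sJ_n\ra\la O\ra+(1-q^n)^{-1}\la[\sJ_n,O]\ra$ for all $n\neq0$. Hence Wick's formula holds, with means and nonzero ordered contractions
\begin{equation}\label{eq:wick}
\la\sJ_{\pm n}\ra=\frac{c_\pm q^{n/2}}{1-q^n},\qquad \la\sJ_{-n};\sJ_n\ra=\frac{abn\,q^n}{1-q^n},\qquad \la\sJ_n;\sJ_{-n}\ra=\frac{abn}{1-q^n}.
\end{equation}
Semicolons denote cumulants.

\subsection{Paths}
Let $F_1,\dots,F_r$ be nonconstant monomials in the $T_k$, of total weight $d$. Expanding the matrix products writes $F_1\cdots F_r$ as a sum over paths with $d$ steps on the nonnegative integers. A path starts at $0$ and returns to $0$ at the end of each factor $T_k$. An up step of size $n$ carries $\sJ_{-n}$, a down step carries $\sJ_n$, and a flat step at height $j$ carries $(a-b)j$.

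A \emph{pattern} $\Gamma$ declares each step to be up, down or flat, and pairs some up steps with some down steps. Paired steps must have equal sizes. Suppose that $\Gamma$ has $e$ flat steps, $s_+$ unpaired down steps, $s_-$ unpaired up steps and $g$ pairs. By \eqref{eq:wick} it contributes
\begin{equation}\label{eq:pattern}
(a-b)^e\,c_+^{s_+}c_-^{s_-}\,(ab)^g\,S_\Gamma(q)
\end{equation}
to $\la F_1\cdots F_r\ra$, where
\[
S_\Gamma(q)=\sum_{\text{paths}}q^{E}\prod_{\text{flat}}(\text{height})\prod_{\text{unpaired}}\frac1{1-q^n}\prod_{\text{pairs}}\frac n{1-q^n}.
\]
Here $n$ is the size of a step, and $E$ is the total size of the up steps that are unpaired or precede their partners. We used that the unpaired up steps and the unpaired down steps have the same total size.

The pairs define a graph on $\{F_1,\dots,F_r\}$, and \eqref{eq:pattern} factors over its components. So the cumulant $\la F_1;\dots;F_r\ra$ is the sum over the finitely many connected patterns.

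\begin{lemma}\label{lem:pattern}
For connected $\Gamma$, the series $S_\Gamma$ has nonnegative coefficients and is divisible by $q^{\max(s_+,s_-)}$. The function $\beta^{d-r+1}S_\Gamma(q)$ is bounded on $[0,1)$ and has a limit as $q\to1$.
\end{lemma}

\begin{proof}
The first claim is clear. A pair whose down step comes first never raises the path. So all heights, and hence all step sizes, are at most $E$. Since $(1-q^n)^{-1}\le(1+\beta n)/(\beta n)$, a term of $S_\Gamma$ is at most
\[
\beta^{g-d}(1+\beta E)^dq^E\prod_{\text{unpaired}}\frac1n\ \le\ C\beta^{g-d}e^{-\beta E/2}\prod_{\text{unpaired}}\frac1n .
\]
Fix the unpaired sizes, and choose $r-1$ pairs that form a spanning tree. The path returns to $0$ after each $F_i$, so the sizes of these pairs are determined by the other sizes. The remaining $g-r+1$ pairs have sizes at most $E$. Summing $e^{-\beta E/2}$ over them gives at most $C\beta^{-(g-r+1)}$.

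It remains to sum $\prod1/n$ over the unpaired sizes, whose up and down totals agree. This sum equals
\[
\frac1{2\pi}\int_{-\pi}^{\pi}\big(-\log(1-e^{\ii\theta})\big)^{s_+}\big(-\log(1-e^{-\ii\theta})\big)^{s_-}d\theta<\infty .
\]
This proves the bound.

For fixed unpaired sizes, the sizes of the pairs run over those points of a coset of a lattice that satisfy finitely many affine inequalities. The lattice has rank at most $g-r+1$. In the variables $t=\beta n$, the sum over these points, multiplied by $\beta^{d-r+1}$, is a Riemann sum. It converges to an integral over a polyhedral cone, or to zero if the rank is smaller. The bound above lets us sum these limits over the unpaired sizes by dominated convergence.
\end{proof}

\subsection{The uniform estimate}
The factor of a box in \eqref{eq:measure} can be written as
\[
\frac{h(h+a+b)+\kappa ab}{(h+a)(h+b)},\qquad h=h_\square .
\]
It equals $\kappa$ for a removable corner. So $w(\lambda)$ is divisible by $\kappa$ if $\lambda\neq\varnothing$, and by $\kappa^2$ if in addition $\lambda$ is not a rectangle. For a rectangle $R$ with $i$ rows and $j$ columns,
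\begin{equation}\label{eq:rect}
1\le\frac{w(R)}{\kappa\,w'(R)}\le e^{2\kappa(1+\log|R|)^2},\qquad w'(R)=\frac{aj+bi}{(a+b)\,ij},\qquad \sum_{|R|=n}w'(R)=\sigma_{-1}(n).
\end{equation}
Indeed, at $\kappa=0$ the product over the boxes other than the corner telescopes to $w'(R)$. These boxes satisfy $h(h+a+b)\ge ab(\arm+1)(\leg+1)/2$, which gives the upper bound.

Write $\la\,\cdot\,\ra_z$ for the average in which the fugacity is replaced by a complex number $z$, while the functions $M_k$ are left unchanged.

\begin{proposition}\label{prop:cum}
Fix $k_1,\dots,k_r\ge0$. There is a function $P_{k_1\dots k_r}$, continuous on the closed prism $\Pi$, such that
\begin{equation}\label{eq:cum}
\la M_{k_1};\dots;M_{k_r}\ra=\rho^{1-r}P_{k_1\dots k_r}(\pp).
\end{equation}
For $|z|\le q(1+\beta/2)$ the cumulant $\la M_{k_1};\dots;M_{k_r}\ra_z$ is $O(\rho^{1-r})$, and
\begin{equation}\label{eq:cumrect}
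\la M_{k_1};\dots;M_{k_r}\ra_z=\kappa\sum_Rw'(R)\,z^{|R|}\prod_iM_{k_i}(R)+O(K\rho^{1-r}).
\end{equation}
\end{proposition}

\begin{proof}
Let $k=\sum k_i$. Expand the $I_{k_i}$ in monomials, so that $d=k+2r$. A connected pattern has $g\ge r-1$.

The measure does not change when $c_+$ and $c_-$ are exchanged, so we may symmetrize \eqref{eq:pattern} in them. This replaces $c_+^{s_+}c_-^{s_-}$ by a polynomial in $a-b$ and $\kappa ab-ab$, of degree at most $\max(s_+,s_-)$ in the latter. Hence
\[
\la I_{k_1};\dots;I_{k_r}\ra_z=(ab)^{r-1}\sum_{i+j+2l=k+2}s_{ijl}(z)\,a^ib^j(\kappa ab)^l,
\]
where $s_{ijl}$ is a universal linear combination of series $S_\Gamma$ divisible by $z^l$. By Lemma \ref{lem:pattern},
\[
|s_{ijl}(z)|\le C|z|^l(1-|z|)^{-k-r-1},
\]
and $q^{-l}\beta^{k+r+1}s_{ijl}(q)$ extends continuously to $[0,1]$.

At $\kappa=0$ only the empty diagram has nonzero weight, so the terms with $l=0$ vanish. Dividing by $K^r\ell^{k+2r}$ gives
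\[
\la M_{k_1};\dots;M_{k_r}\ra_z=\rho^{1-r}\sum_{l\ge1}q^{-l}\beta^{k+r+1}s_{ijl}(z)\,A^iB^jK^{l-1}.
\]
This proves \eqref{eq:cum}. It also proves the bound, since $1-|z|\ge\beta/2$. The terms with $l=1$ form the part linear in $\kappa$, which is the sum over rectangles in \eqref{eq:cumrect}.
\end{proof}

\section{Solving for the limit shapes}

Let $\pp$ tend to a point $\pp_*\in\Sigma$ from the interior. By \eqref{eq:cum}, the moments of $\omega_\pp$ converge to $m_k=P_k(\pp_*)$. If also $\rho\to\infty$, then $M_k\to m_k$ in every $L^p(\mu)$. The next lemma turns this into convergence of shapes.

\begin{lemma}\label{lem:unimodal}
Let $\varphi_i\ge0$ be unimodal functions whose moments converge to numbers $m_k$ with $|m_k|\le C^{k+1}k!$. Suppose that the $\varphi_i$ are uniformly Lipschitz, or that the $m_k$ are the moments of a density. Then the $\varphi_i$ converge in $L^1$ to the unique density with moments $m_k$. In the first case they also converge uniformly.
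\end{lemma}

\begin{proof}
The moment problem is determinate, so the measures $\varphi_i\,dx$ converge weakly. In the Lipschitz case they have uniformly bounded densities. So in both cases the limit has a density. Monotonicity on each half-line gives convergence almost everywhere, and Scheff\'e's lemma gives convergence in $L^1$. For uniformly Lipschitz functions this implies uniform convergence.
\end{proof}

We shall use Spitzer's identity \cite{S} in the following form. If the weights of the steps of a walk have generating function $U(z)$, then the walks from $0$ to $0$ that stay nonnegative have total weight
\begin{equation}\label{eq:spitzer}
\exp\sum_{k\ge1}\frac1k\,[z^0]\,U(z)^k .
\end{equation}

\subsection{The face $q=1$}
Fix $a,b,\kappa$ with $(a+b)^2+\kappa ab=1$ and let $q\to1$. Then $\beta\ell\to1$ and $(A,B,K)\to(a,b,\kappa ab)$. We compute $\tau_k=\lim\beta^k\la T_k\ra$ as in the proof of Lemma \ref{lem:pattern}.

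In the limit an unpaired step keeps a finite size $n$ and has weight $c_\pm/n$, while the pairs have continuous sizes $t=\beta n$. At a time lying between the two steps of some pair, $\beta$ times the height tends to a nonzero linear form in $t$. This form does not involve the unpaired steps. At any other time the height is the sum of the preceding unpaired steps, and a flat step at such a time contributes zero in the limit.

Cut the path at the times of the second kind. Each piece is either a single unpaired step or a block. A block consists of $j\ge2$ paired or flat steps, with arbitrary unpaired steps inserted in the $j-1$ gaps between them. The integral over $t$ factors over the blocks. Let $\eta_j$ be its total value for blocks with $j$ such steps, including the factor $(a-b)^e(ab)^g$. It depends on $a$ and $b$ only.

Mark each step by $x^{-1}$ and the displacement by $z$. The generating function of the pieces is
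\[
U=\frac1x\Big(V+\sum_{j\ge2}\eta_j(x-V)^{1-j}\Big)=1-\frac{y(x-V)}x,
\]
where
\[
V=-c_+\log(1-z)-c_-\log(1-z^{-1}),\qquad y(x)=x-\sum_{j\ge2}\eta_jx^{1-j}.
\]
The only remaining condition is that the walk made of the pieces stays nonnegative and ends at $0$. All sums converge absolutely in each order of $x^{-1}$, by the proof of Lemma \ref{lem:pattern}. So \eqref{eq:spitzer} gives
\[
\sum_k\tau_kx^{-k}=\exp\Big(-[z^0]\log\frac{y(x-V)}x\Big).
\]

Write $-\log(y(x)/x)=\sum_{k\ge1}\nu_kx^{-k}/k$ and put $\nu_0=1$. Replacing $y(x)$ by $y(x-V)$ replaces $\nu_k$ by $\sum_i\binom ki\nu_iV^{k-i}$. Comparing with \eqref{eq:TM} and using Gauss's formula for ${}_2F_1(sc_+,sc_-;1;1)$, we obtain an identity of series in $s$:
\[
1+Ks^2\sum_k\frac{m_ks^k}{k!}=\Big(\sum_k\frac{\nu_ks^k}{k!}\Big)[z^0]e^{sV}
=\Big(\sum_k\frac{\nu_ks^k}{k!}\Big)\frac{\Gamma(1-s(a-b))}{\Gamma(1-sc_+)\Gamma(1-sc_-)} .
\]
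To find the $\nu_k$, repeat the computation with the same $a,b$ and with $\kappa=0$. Then $(c_+,c_-)=(a,-b)$ and $\tau_k=0$ for $k\ge1$, so the right side equals $1$. For general $\kappa$ the right side is therefore
\[
\frac{\Gamma(1-sa)\Gamma(1+sb)}{\Gamma(1-sc_+)\Gamma(1-sc_-)}=\prod_{j\ge1}\frac{(j-sc_+)(j-sc_-)}{(j-sa)(j+sb)} .
\]
In the coordinates of the prism,
\begin{equation}\label{eq:top}
\sum_k\frac{m_ks^k}{k!}=\frac1{Ks^2}\bigg[\prod_{j\ge1}\Big(1+\frac{Ks^2}{(j-As)(j+Bs)}\Big)-1\bigg].
\end{equation}

Since $P_k$ is continuous, \eqref{eq:top} holds on the whole closed face. The series converges for $|s|<1$. If $K>0$, the Lipschitz case of Lemma \ref{lem:unimodal} applies. If $K=0$, then $A+B=1$ and the right side is $\sum_j(j-As)^{-1}(j+Bs)^{-1}$. This is the Laplace transform of the density
\begin{equation}\label{eq:arms}
-\log(1-e^{-x/A})\quad(x>0),\qquad -\log(1-e^{x/B})\quad(x<0),
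\end{equation}
where a branch with $A=0$ or $B=0$ is zero. So the lemma applies again.

\subsection{The side faces and the elliptic edge}
Let $q<1$ and $B=0$ at $\pp_*$. Put $\gamma_\pm=c_\pm\sqrt q/(\beta\ell)$. After division by $\ell^d$, the term \eqref{eq:pattern} becomes
\begin{equation}\label{eq:rescaled}
(A-B)^e\,\gamma_+^{s_+}\gamma_-^{s_-}\,(AB)^g\cdot\beta^dq^{-(s_++s_-)/2}S_\Gamma(q).
\end{equation}
The factor after the dot is continuous on $[0,1)$. Thus only patterns without pairs survive. It follows that $\ell^{-k}T_k\to(\CalL^k)_{00}$ in $L^2(\mu)$, where
\begin{equation}\label{eq:lax}
\begin{gathered}
\CalL=\delta D+\CalT,\qquad \delta=(1-q)A,\qquad D=\operatorname{diag}(0,1,2,\dots),\qquad \CalT_{jk}=v_{j-k},\\
v(z)=\sum_nv_nz^n=\sum_{n\ge1}\frac{(1-q)\,q^{(n-1)/2}}{1-q^n}\,(\gamma_+z^n+\gamma_-z^{-n}),\\
\gamma_++\gamma_-=A\sqrt q,\qquad \gamma_+\gamma_-=K .
\end{gathered}
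\end{equation}

On the edge $A=B=0$ we have $K=1$, $\delta=0$ and $\gamma_\pm=\mp\ii$, so $v$ is real on the unit circle. Formulas \eqref{eq:spitzer} and \eqref{eq:TM} give
\begin{equation}\label{eq:classical}
m_k=\frac{[z^0]\,v^{k+2}}{(k+1)(k+2)} .
\end{equation}
These are the moments of the compactly supported density $\omega$ defined by
\begin{equation}\label{eq:ell}
|x|+2\omega(x)=\frac1{2\pi}\int_{-\pi}^{\pi}\Big|\,x-2\sum_{n\ge1}\frac{(1-q)\,q^{(n-1)/2}}{1-q^n}\sin n\theta\,\Big|\,d\theta .
\end{equation}

On the opposite edge $A=1$, $B=0$ we have $K=0$. We use \eqref{eq:cumrect} with $r=1$. For a rectangle with $i$ rows and $j$ columns, $w'(R)\to1/i$ and $q\kappa M_k(R)\to\beta i\int_0^{j\beta}x^kdx$. So the $m_k$ are the moments of the exponentially decaying density
\begin{equation}\label{eq:bose}
\omega=\beta\sum_{j\ge1}\frac{q^{j-1}}{1-q^j}\,\mathbf 1_{[0,j\beta]} .
\end{equation}

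\subsection{Staircases}
There remains the case $q<1$, $B=0$, $0<A<1$. Here $K>0$ and $\delta>0$, and necessarily $\rho\to\infty$. The operator $\CalL$ on $l^2$ is a bounded perturbation of $\delta D$. It need not be self-adjoint, since $\gamma_\pm$ may be real and distinct.

Choose $t_0>0$ with $e^{t_0}\sqrt q<1$. The operator $\CalT$ is bounded in the norms $\|e^{tD}\cdot\|$, uniformly for $0\le t\le t_0$. Also $\|e^{(t-t_0/k)D}D\varphi\|\le(k/t_0)\|e^{tD}\varphi\|$. Hence the first basis vector $e_0$ satisfies
\begin{equation}\label{eq:analytic}
\|\CalL^ke_0\|\le C^kk!,
\end{equation}
with $C$ depending on $\pp_*$. Taking the logarithm in \eqref{eq:TM} gives a bound of the same form for $m_k$. By Lemma \ref{lem:unimodal} there is a limit shape $\omega$.

Choose a sequence of diagrams along which $M_k\to m_k$ for all $k$. The regions $D_\lambda/\ell$ converge in measure to the region under $|x|+2K\omega$. They consist of columns of width $a/\ell\to\delta$. So the limit region consists of columns of width $\delta$, with summable heights $y_0\ge y_1\ge\cdots\ge0$. Put
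\[
Q(x)=\prod_{j\ge0}\Big(1+\frac{y_j}{x-j\delta}\Big).
\]
The rescaled transition measures converge to a probability measure with moments $(\CalL^k)_{00}$. Integrating over the columns in the definition of $Y$ shows that its Stieltjes transform is $Q(x-\delta)/(xQ(x))$.

By \eqref{eq:analytic}, the characteristic function of this measure and the function $(e^{\ii t\CalL})_{00}$ are real analytic on $\BR$. They have the same Taylor series at $0$, so they coincide. Taking Laplace transforms, we get
\begin{equation}\label{eq:resolvent}
\big((x-\CalL)^{-1}\big)_{00}=\frac{Q(x-\delta)}{x\,Q(x)},\qquad |\operatorname{Im}x|>\|\CalT\| .
\end{equation}

Let $\CalL_N$ be the upper left $N\times N$ corner of $\CalL$, and put
\[
\Delta(x)=\lim_{N\to\infty}\frac{\det(x-\CalL_N)}{\prod_{j<N}(x-j\delta)}={\det}_2\big(1-\CalT(x-\delta D)^{-1}\big).
\]
The limit exists because $\CalT(x-\delta D)^{-1}$ is a Hilbert--Schmidt matrix with zero diagonal. Deleting the first row and column of $\CalL_N$ leaves $\CalL_{N-1}+\delta$. So by Cramer's rule, \eqref{eq:resolvent} also holds with $\Delta$ in place of $Q$.

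The ratio $Q/\Delta$ is therefore $\delta$-periodic. It tends to $1$ as $\operatorname{Re}x\to-\infty$, hence $Q=\Delta$. Since $\Delta$ is the perturbation determinant of $\CalL$ relative to $\delta D$, the eigenvalues of $\CalL$ are exactly the numbers $j\delta-y_j$.

\subsection{The result}
Transposition of diagrams exchanges $A$ and $B$ and reflects $x$. We have thus covered every point of $\Sigma$.

Suppose that $\rho\to\infty$. Every subsequence has a further subsequence along which $\pp\to\pp_*\in\Sigma$. Along it, Lemma \ref{lem:unimodal} shows that $\|\omega_\lambda-\omega_{\pp_*}\|_1\to0$ in probability. The convergence also holds in mean, because $\la M_0^2\ra$ is bounded. Conversely, for any deterministic function $\varphi$, \eqref{eq:sizes} gives
\[
2\la\|\omega_\lambda-\varphi\|_1\ra\ge\big\la|M_0-\la M_0\ra|\big\ra\ge\mu[\varnothing]\ge e^{-2\rho}.
\]
We have proved the main theorem.

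\begin{theorem}\label{thm:shapes}
Let $a,b,\kappa>0$ and $0<q<1$ vary along an arbitrary sequence. The following are equivalent:
\begin{enumerate}
\item $\rho\to\infty$;
\item $\la\|\omega_\lambda-\omega_\pp\|_1\ra\to0$;
\item $\la\|\omega_\lambda-\varphi\|_1\ra\to0$ for some sequence of deterministic functions $\varphi$.
\end{enumerate}
The map $\pp\mapsto\omega_\pp\in L^1(\BR)$ extends continuously from the interior of $\Pi$ to $\Sigma$. The possible limit shapes are exactly its values on $\Sigma$, which are as follows.
\begin{itemize}
\item For $q=1$, the Laplace transform $\int e^{sx}\omega_\pp\,dx$ is given by \eqref{eq:top} when $|s|<1$.
\item For $q<1$ and $A=B=0$, the shape is \eqref{eq:ell}.
\item For $q<1$, $B=0$ and $0<A<1$, the operator \eqref{eq:lax} has real eigenvalues $x_0<x_1<\cdots$. The function $|x|+2K\omega_\pp$ is the profile of the staircase with columns of width $\delta$ and heights $j\delta-x_j$, $j\ge0$.
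\item For $q<1$, $B=0$ and $A=1$, the shape is \eqref{eq:bose}.
\item The face $A=0$ is obtained from the face $B=0$ by the reflection $x\mapsto-x$.
\end{itemize}
If $\pp\to\pp_*\in\Sigma$ and $K>0$ at $\pp_*$, then $\omega_\lambda\to\omega_{\pp_*}$ also uniformly, in probability.
\end{theorem}

\section{Limits and asymptotics}

\subsection{The known curves}
Let $f=|x|+2K\omega_\pp$ be the rescaled limit profile. Differentiating \eqref{eq:ell} gives $f'(x)=1-\Theta(x)/\pi$, where $\Theta(x)$ is the length of the set of $\theta$ with $v(e^{\ii\theta})>x$. Up to scale, this is the elliptic law of \cite{GN}. It therefore holds whenever $a,b\to0$ with $q$ and $m\in\ii\BR\setminus\{0\}$ fixed, however $a/b$ behaves. At $q=0$ it is the arcsine law. At the other end of the edge, \eqref{eq:top} gives the parabola $f=(x^2+\pi^2)/2\pi$ for $|x|\le\pi$.

On the edge $q=B=0$ the operator $\CalL$ is tridiagonal, and we recover the Bessel staircase of \cite{CDM}. On the face $q=1$, the curve $K=AB$ carries the shape of uniform partitions \cite{V}.

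The segment $q=1$, $A=B$ answers the Hardy--Ramanujan question of \cite{GN}. There $\kappa=1-m^2/\hbar^2$, and
\[
\frac12\int e^{sx}f''(x)\,dx=\frac{\sin(\pi As\,m/\hbar)}{(m/\hbar)\sin(\pi As)} .
\]
For imaginary $m$ this is the convolution of a logistic law and a uniform law, in agreement with the density found in \cite{B}. The formula also holds for real $m$ with $|m|<\hbar$.

\subsection{Fluctuations}
Put $\xi_k=\sqrt\rho\,(M_k-\la M_k\ra)$. By \eqref{eq:cum}, the cumulants of order $r\ge3$ of these variables are $O(\rho^{1-r/2})$, and their covariances are $P_{jk}(\pp)$.

On the elliptic edge we can evaluate $P_{jk}$. By \eqref{eq:rescaled}, the surviving patterns have no flat step and exactly one pair, which joins the two factors. Marking a step for this pair amounts to differentiating \eqref{eq:classical} with respect to a coefficient $v_n$. Since $\rho ab/\ell^2=\beta K$, the contractions \eqref{eq:wick} give
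\[
P_{jk}=\beta\sum_{n\ge1}\frac n{1-q^n}\Big(\frac{\partial m_j}{\partial v_n}\frac{\partial m_k}{\partial v_{-n}}+q^n\frac{\partial m_j}{\partial v_{-n}}\frac{\partial m_k}{\partial v_n}\Big).
\]
This proves the following extension of Kerov's central limit theorem \cite{K}.

\begin{theorem}\label{thm:clt}
If $\rho\to\infty$ and $\pp\to\pp_*$, then $(\xi_k)$ converges, with all moments, to a centered Gaussian family $(\xi_k^*)$ with covariances $P_{jk}(\pp_*)$. If $\pp_*=(q,0,0)$ with $q<1$, then for every real polynomial $G$ the limit of $\sqrt\rho\int G'(x)(\omega_\lambda-\omega_\pp)\,dx$ has variance
\[
(1-q)\sum_{n\ge1}n\,\frac{1+q^n}{1-q^n}\,\big|[z^n]\,G(v(z))\big|^2 .
\]
\end{theorem}

\subsection{The rate in the elliptic law}
Let $a=b=\hbar$, and fix $q$ and $m\in\ii\BR\setminus\{0\}$. In this subsection constants may depend on $q$ and $m$. In the original scale the elliptic profile is
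\[
f^{\rm ell}(x)=\frac1{2\pi}\int_{-\pi}^\pi\Big|x-\sum_{n\ge1}u_n\sin n\theta\Big|\,d\theta,\qquad u_n=\frac{2|m|\,q^{n/2}}{1-q^n}.
\]
Put $t_n=2\sin(n\hbar t/2)/(n\hbar)$. It is known (see \cite{D}) that the operator
\[
[z^0]\exp\Big(\ii\sum_{n\ge1}t_n\sJ_{-n}z^{-n}\Big)\exp\Big(\ii\sum_{n\ge1}t_n\sJ_nz^n\Big)
\]
acts on the Schur function $s_\lambda$ with eigenvalue $\frac12\int e^{\ii tx}f_\lambda''\,dx$. By \eqref{eq:wick}, its expectation is
\[
\exp\Big(-\hbar^2\sum_{n\ge1}\frac{n\,t_n^2\,q^n}{1-q^n}\Big)\cdot\frac1{2\pi}\int_{-\pi}^\pi\exp\Big(\ii\sum_{n\ge1}t_nu_n\sin n\theta\Big)d\theta .
\]
For real $t$ we have $|t_n|\le|t|$ and $|t_n-t|\le n^2\hbar^2|t|^3$. Hence the Fourier transform of $\la f_\lambda\ra-f^{\rm ell}$ is bounded by $C\min(\hbar^2(1+|t|),\,t^{-2})$.

The indicator of a subinterval of $[-1/\hbar,1/\hbar]$ has Fourier transform bounded by $\min(2/\hbar,2/|t|)$. So the integral of $\la f_\lambda\ra-f^{\rm ell}$ over such an interval is $O(\hbar^{4/3})$. For small $\hbar$, the region $|x|>1/\hbar$ contributes at most $2\hbar^2\la I_2\ra=O(\hbar^2)$. Thus $\|\la f_\lambda\ra-f^{\rm ell}\|_*=o(\hbar)$. Since $\rho\asymp\hbar^{-2}$ and $K\ell^2\asymp1$, Theorem \ref{thm:conc} gives the exact rate.

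\begin{theorem}\label{thm:rate}
In the setting of \cite{GN}, $\la\|f_\lambda-f^{\rm ell}\|_*^2\ra^{1/2}\asymp\hbar$ as $\hbar\to0$.
\end{theorem}

\subsection{Diagrams of fixed size}
Let $\mu_n$ be the probability measure proportional to $w$ on the partitions of $n$. To normalize the profile, choose $q$ so that $\la|\lambda|\ra=n$. By \eqref{eq:sizes},
\[
n\asymp\rho/\beta,\qquad \rho^2\le\kappa qn\le4\rho^2 .
\]
When $\rho$ grows slowly, a single rectangle can compete with all other diagrams of size $n$. The following lemma, proved in the Appendix, separates the two contributions. Arithmetic factors of the same origin occur in the coefficients of the d'Arcais polynomials \cite{St}.

\begin{lemma}\label{lem:cond}
Let $n\to\infty$, $\rho\to\infty$ and $\pp\to\pp_*$. Suppose that one of the following holds along the whole sequence:
\begin{itemize}
\item[(I)] $\rho\ge\log^2n$, and $\mathcal G$ is the set of all partitions of $n$;
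\item[(II)] $\rho\le\log^2n$, and $\mathcal G$ is the set of nonrectangular partitions of $n$.
\end{itemize}
Then for every polynomial $H$ in finitely many of the $\xi_k$,
\[
\sqrt{2\pi}\,\varsigma\,\la H\mathbf 1_{\mathcal G}\ra\to\mathbb E\,[H(\xi^*)\mid\xi_0^*=0].
\]
\end{lemma}

\begin{theorem}\label{thm:fixed}
Let $n\to\infty$, with $a,b,\kappa>0$ depending arbitrarily on $n$. Then $\|\omega_\lambda-\omega_\pp\|_1\to0$ in $\mu_n$-probability if and only if \eqref{eq:arith} holds. In that case $\rho\to\infty$, so the limit shapes are those of Theorem \ref{thm:shapes}. If moreover $\pp\to\pp_*$, then $(\xi_k)$ converges in law to $(\xi_k^*)$ conditioned on $\xi_0^*=0$.
\end{theorem}

\begin{proof}
By passing to subsequences, we may assume that $\pp\to\pp_*$ and that we are in case (I), in case (II), or in the case of bounded $\rho$. In the first two cases, Lemma \ref{lem:cond} gives the Gaussian limit conditionally on $\mathcal G$. Lemma \ref{lem:unimodal} then gives the convergence of $\omega_\lambda$, also conditionally on $\mathcal G$.

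In case (I) we have $\kappa n\ge\log^4n$ and $\sigma_{-1}(n)\le1+\log n$. So \eqref{eq:arith} holds, and nothing more is needed.

In the other two cases $\beta=O(n^{-1}\log^2n)$ and $K\le\kappa=O(n^{-1}\log^4n)$. Hence $\omega_\pp$ converges to \eqref{eq:arms}, which is positive and strictly convex on a half-line. For a rectangle $R$ the function $\omega_R$ is concave on its support, so it stays at a positive $L^1$ distance from \eqref{eq:arms}. It therefore suffices to show that rectangles have vanishing $\mu_n$-probability exactly when \eqref{eq:arith} holds.

In case (II), apply \eqref{eq:rect} and Lemma \ref{lem:cond} with $H=1$. The ratio of the probability of the rectangles to that of $\mathcal G$ is asymptotic to
\[
\sqrt{2\pi}\,\varsigma\kappa\,\sigma_{-1}(n)\,q^ne^{-\Lambda(q)} .
\]
Here $\varsigma\kappa\asymp\rho^{3/2}\asymp(\kappa n)^{3/4}$. With $q=e^{-t}$ we have the classical estimates
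\[
\Lambda(q)=\kappa\Big(\frac{\pi^2}{6t}+O\big(\log\tfrac1t\big)\Big),\qquad n=\kappa\Big(\frac{\pi^2}{6t^2}+O\big(\tfrac1t\big)\Big).
\]
They give $\Lambda(q)+nt=\pi\sqrt{2\kappa n/3}+o(1)$. So the ratio is of the order of the second expression in \eqref{eq:arith}.

If $\rho$ is bounded, then so is $\kappa n$, and \eqref{eq:arith} fails. Also $q^{-n}$ and $\Lambda(q)$ are bounded. We have
\begin{equation}\label{eq:meansq}
\sum_{j\le J}\sigma_{-1}(j)^2\le J\sum_{d,d'}\frac1{dd'\operatorname{lcm}(d,d')}\le CJ .
\end{equation}
On the circle $|z|=q$ we have $|e^{\Lambda(z)}-1-\Lambda(z)|=O(|\Lambda(z)|^2)$. Cauchy's formula and Parseval's identity give
\[
\sum_{|\lambda|=n}w(\lambda)=\kappa\sigma_{-1}(n)+O(\kappa^2/\beta)=\kappa\big(\sigma_{-1}(n)+O(1)\big),
\]
with constants depending on the bound for $\rho$. By \eqref{eq:rect}, the probability of the rectangles is bounded below.
\end{proof}

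{\bf Remark.} The maximal order of $\sigma_{-1}(n)$ is $\log\log n$. So \eqref{eq:arith} always holds if $\kappa n\ge(\log\log\log n)^2$. If $\kappa n=\frac19(\log\log\log n)^2$, it holds along the primes and fails along a sequence of integers with many divisors.

\section{Conclusions and future directions}

Theorems \ref{thm:shapes} and \ref{thm:fixed} determine the limit shapes of \eqref{eq:measure} and their exact range of validity in both ensembles. Three quantitative questions are not settled here.

First, the sharp rate $\rho^{-1/2}$ is proved for the Kolmogorov norm. We have not found the sharp rate in $L^1$ or in the uniform norm, where we expect logarithmic corrections.

Second, we estimated the distance from the mean shape to the explicit limit only in the setting of \cite{GN}. A rate on the whole prism would require a modulus of continuity for $\pp\mapsto\omega_\pp$.

Third, Theorem \ref{thm:clt} concerns polynomial test functions. By Lemma \ref{lem:fkg}, the variance of $\sqrt\rho\int\varphi\,\omega_\lambda$ is at most $10\|\varphi\|_\infty^2$. This suggests that the theorem extends to all bounded continuous $\varphi$.

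\section{Appendix. Proof of the conditioning lemma}

We prove Lemma \ref{lem:cond}. Put $z=qe^{\ii\theta}$ and
\[
F(\theta)=\la He^{\ii\theta|\lambda|}\ra=e^{\Lambda(z)-\Lambda(q)}\la H\ra_z,\qquad
\la H\mathbf 1_{|\lambda|=n}\ra=\frac1{2\pi}\int_{-\pi}^\pi F(\theta)e^{-\ii n\theta}d\theta .
\]
Since $\sigma_{-1}\ge1$,
\begin{equation}\label{eq:decay}
\operatorname{Re}\big(\Lambda(q)-\Lambda(z)\big)\ge\kappa\sum_{j\ge1}q^j(1-\cos j\theta)
=\rho\,\frac{(1+q)(1-\cos\theta)}{|1-z|^2}\ge c\rho\min\Big(1,\frac{\theta^2}{\beta^2}\Big).
\end{equation}

\emph{The major arc $|\theta|\le\beta$.} By Proposition \ref{prop:cum}, the cumulants of order at least $2$ of the $\xi_k$ at fugacity $z$ are bounded. Cauchy's estimate on discs of radius $q\beta/2$ gives $\la\xi_k\ra_z=O(\sqrt\rho\,|\theta|/\beta)$. Put $\theta=t/\varsigma$, and recall that $\varsigma\asymp\sqrt\rho/\beta$. Then \eqref{eq:decay} yields
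\[
|F|\le C(1+|t|)^Ce^{-ct^2}.
\]
For fixed $t$, Theorem \ref{thm:clt} shows that $Fe^{-\ii n\theta}$ converges to $\mathbb E[H(\xi^*)\exp(\ii t\xi_0^*/\sqrt{P_{00}})]$. Here $P_{00}\ge1$ by \eqref{eq:sizes}. By dominated convergence and Fourier inversion, the major arc contributes
\[
\frac1{\sqrt{2\pi}\,\varsigma}\Big(\mathbb E[H(\xi^*)\mid\xi_0^*=0]+o(1)\Big).
\]

\emph{The minor arc $\beta\le|\theta|\le\pi$.} The average $\la H\ra_z$ is a polynomial of fixed degree in the cumulants of the $M_k$, with coefficients $O(\rho^C)$. These cumulants are bounded. So \eqref{eq:decay} gives $F=O(\rho^Ce^{-c\rho})$. In case (I) we have $\varsigma\le Cn\le Ce^{\sqrt\rho}$. The minor arc then contributes $o(1/\varsigma)$, and the proof is complete.

In case (II) we have $K\le\kappa\le2\rho\beta$ for large $n$. In the expression for $F$, replace each cumulant by the corresponding sum over rectangles in \eqref{eq:cumrect}. Denote these sums by $\chi(z)$ and the result by $F^\circ$. On the minor arc,
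\[
F-F^\circ=O(\beta\rho^Ce^{-c\rho}).
\]

Now multiply $\Lambda(z)$ and all the $\chi(z)$ in $F^\circ$ by a parameter $\tau\in[0,1]$. Take the Taylor polynomial of degree one at $\tau=0$ and evaluate it at $\tau=1$. The result is
\[
F^1(\theta)=e^{-\Lambda(q)}\Big(H(\varnothing)+\kappa\sum_Rw'(R)H(R)\,z^{|R|}\Big).
\]
On the minor arc $|e^{\tau\Lambda(z)-\Lambda(q)}|\le e^{-c\rho}$ for all $\tau\in[0,1]$. Taylor's formula therefore gives
\[
|F^\circ-F^1|\le C\rho^Ce^{-c\rho}\Big(|\Lambda(z)|^2+\sum_\chi|\chi(z)|^2\Big).
\]
We have $|M_k(R)|\le(\beta|R|)^{k+1}$. By Parseval's identity, \eqref{eq:rect} and \eqref{eq:meansq}, the integral of the last bracket over the circle is at most
\[
C\kappa^2\sum_{j\ge1}\sigma_{-1}(j)^2(1+\beta j)^Cq^{2j}\le C\kappa^2/\beta\le C\rho^2\beta .
\]
Finally, $F^1=O(\rho^Ce^{-\rho})$ on the whole circle, and the major arc has length $2\beta$.

Combining these bounds, the contribution of the minor arc equals the $n$-th Fourier coefficient of $F^1$, up to an error $O(\beta\rho^Ce^{-c\rho})=o(1/\varsigma)$. That coefficient is
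\[
e^{-\Lambda(q)}q^n\kappa\sum_{|R|=n}w'(R)H(R).
\]
By \eqref{eq:rect}, it differs from $\sum_{|R|=n}\mu[R]H(R)$ by $O(\kappa^2\sigma_{-1}(n)\rho^C\log^2n)$. This is $o(1/n)$, hence $o(1/\varsigma)$. So the minor arc accounts for the rectangles of size $n$, and the major arc accounts for $\mathcal G$. \qed

\begin{thebibliography}{99}

\bibitem{Bj} A.~Bj\"orner, \emph{A $q$-analogue of the FKG inequality and some applications}, Combinatorica \textbf{31} (2011), arXiv:0906.1389.

\bibitem{B} A.~Borodin, \emph{Periodic Schur process and cylindric partitions}, Duke Math. J. \textbf{140} (2007), 391--468.

\bibitem{CO} E.~Carlsson, A.~Okounkov, \emph{Exts and vertex operators}, Duke Math. J. \textbf{161} (2012), 1797--1815, arXiv:0801.2565.

\bibitem{CDM} C.~Cuenca, M.~Do{\l}{e}ga, A.~Moll, \emph{Universality of global asymptotics of Jack-deformed random Young diagrams at varying temperatures}, arXiv:2304.04089.

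\bibitem{DS} M.~Do{\l}{e}ga, P.~\'Sniady, \emph{Gaussian fluctuations of Jack-deformed random Young diagrams}, Probab. Theory Related Fields \textbf{174} (2019), 133--176.

\bibitem{D} B.~Dubrovin, \emph{Symplectic field theory of a disk, quantum integrable systems, and Schur polynomials}, Ann. Henri Poincar\'e \textbf{17} (2016), 1595--1613.

\bibitem{FKG} C.~Fortuin, P.~Kasteleyn, J.~Ginibre, \emph{Correlation inequalities on some partially ordered sets}, Comm. Math. Phys. \textbf{22} (1971), 89--103.

\bibitem{GN} A.~Grekov, N.~Nekrasov, \emph{Elliptic analogue of Vershik--Kerov limit shape}, arXiv:2403.07168.

\bibitem{GN2} A.~Grekov, N.~Nekrasov, \emph{Vershik--Kerov in higher times}, arXiv:2412.18724.

\bibitem{GN3} A.~Grekov, N.~Nekrasov, \emph{Elliptic Calogero--Moser system, crossed and folded instantons, and bilinear identities}, arXiv:2310.04571.

\bibitem{K} S.~Kerov, \emph{Gaussian limit for the Plancherel measure of the symmetric group}, C. R. Acad. Sci. Paris \textbf{316} (1993), 303--308.

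\bibitem{LS} B.~Logan, L.~Shepp, \emph{A variational problem for random Young tableaux}, Adv. Math. \textbf{26} (1977), 206--222.

\bibitem{MM} R.~Mickler, A.~Moll, \emph{Spectral theory of the Nazarov--Sklyanin Lax operator}, SIGMA \textbf{19} (2023), 063, arXiv:2211.01586.

\bibitem{M} A.~Moll, \emph{Gaussian asymptotics of Jack measures on partitions from weighted enumeration of ribbon paths}, arXiv:2010.13258.

\bibitem{NS} M.~Nazarov, E.~Sklyanin, \emph{Integrable hierarchy of the quantum Benjamin--Ono equation}, SIGMA \textbf{9} (2013), 078.

\bibitem{NO} N.~Nekrasov, A.~Okounkov, \emph{Seiberg--Witten theory and random partitions}, in: The Unity of Mathematics, Birkh\"auser (2006), 525--596.

\bibitem{NW} C.~Newman, A.~Wright, \emph{An invariance principle for certain dependent sequences}, Ann. Probab. \textbf{9} (1981), 671--675.

\bibitem{S} F.~Spitzer, \emph{A combinatorial lemma and its application to probability theory}, Trans. Amer. Math. Soc. \textbf{82} (1956), 323--339.

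\bibitem{St} S.~Starr, \emph{Asymptotics of the d'Arcais numbers at small $k$}, arXiv:2601.18599.

\bibitem{V} A.~Vershik, \emph{Statistical mechanics of combinatorial partitions, and their limit shapes}, Funct. Anal. Appl. \textbf{30} (1996), 90--105.

\bibitem{VK} A.~Vershik, S.~Kerov, \emph{Asymptotics of the Plancherel measure of the symmetric group and the limiting form of Young tableaux}, Dokl. Akad. Nauk SSSR \textbf{233} (1977), 1024--1027.

\end{thebibliography}

\end{document}
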